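\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{times}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\ale}{\lesssim}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\loc}{{\mathrm{loc}}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\title[A short proof of convergence to the homogeneous $p$-flow]
{A short proof of Ginzburg-Landau convergence for the homogeneous
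$p$-harmonic map flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hupp and Mi\'skiewicz that
Ginzburg-Landau approximations of the regularized homogeneous $p$-harmonic map
flow, $p\ge2$, subconverge to a weak solution, strongly off a closed set of
parabolic codimension at least $p$. The proof needs neither a pointwise gradient
bound nor any parabolic regularity theory. On each time slice, one integration
by parts bounds the Hessian by the $L^{p+2}$ norm of the gradient, and where the
energy is small, the Poincar\'e inequality gives the reverse bound with a small
constant. As in the original theorem, the approximating solutions are assumed to
exist.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

\subsection{Motivation and previous work}

Let $\cN\subset\R^d$ be a closed submanifold with second fundamental form $A$.
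Chen and Struwe \cite{CS} constructed global weak solutions of the harmonic map
flow into $\cN$ by penalizing the constraint and letting the penalty tend to
infinity. Their analysis of this limit rests on Struwe's monotonicity formula
\cite{Str88}. For $p>2$ the usual $p$-harmonic map flow lacks such a formula,
which led Hupp and Mi\'skiewicz \cite{HM} to introduce the
\emph{$\delta$-flow}
\begin{equation}\label{eq:delta}
\pl_tu-|\nabla u|_\delta^{2-p}\dv\big(|\nabla u|_\delta^{p-2}\nabla u\big)
=A_u(\nabla u,\nabla u),
\qquad |\nabla u|_\delta^2:=\delta^2+|\nabla u|^2,
\end{equation}
and its Ginzburg-Landau approximation, the \emph{$(\delta,K)$-flow}
\begin{equation}\label{eq:GL}
\pl_tu-v^{2-p}\dv\big(v^{p-2}\nabla u\big)=-\tfrac12(\nabla F_K)(u),
\qquad v^2:=\delta^2+|\nabla u|^2+F_K(u).
\end{equation}
Here $\delta>0$, $F_K=K^2F$, and $F$ is a smooth truncation of
$\dist^2(\cdot,\cN)$. Both systems have a monotonicity formula; its scalar
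predecessor is due to Banerjee and Garofalo \cite{BG}.

The main theorem of \cite{HM} (Theorem 4.7 there) says that, for fixed $\delta$,
solutions of \eqref{eq:GL} with bounded initial energy subconverge as
$K\to\infty$ to a weak solution of \eqref{eq:delta}. Its proof, the only one we
know, goes through a pointwise gradient bound. This takes a Bochner formula for
a non-divergence operator adapted to $u$, the Harnack theory of Ferretti and
Safonov \cite{FS} for such operators, and a rescaling argument, followed by a
second rescaling argument that carries the bound forward in time. Compactness
then requires Hessian bounds, which come from combining the Bochner formula with
a stationarity identity.

\subsection{Main results}

We reprove this theorem (Theorem \ref{th:main}), together with the attainment of
initial data and the strong convergence off a closed set of locally finite
$(n+2-p)$-dimensional Minkowski content. All the steps just listed are replaced
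by two inequalities on a single time slice. Write $G=\frac12(\nabla F_K)(u)$ and
$h^2=|\nabla^2u|^2+|G|^2$, and leave out cutoffs. Testing \eqref{eq:GL} with
$\Delta u-G$ gives
\begin{equation}\label{eq:intro1}
\int v^{p-2}h^2\ale\int v^{p+2}+\int v^{p-2}|\pl_tu|^2 .
\end{equation}
No non-divergence operator appears, because $\pl_tu$ is simply kept as a
right-hand side, and its weight is exactly the one in the energy inequality. If
the local energy is small, monotonicity gives
$\int_{B_r}v^p\le\theta^pr^{n-p}$ on all small balls, with $\theta$ small. The
Poincar\'e inequality then yields
\begin{equation}\label{eq:intro2}
\int v^{p+2}\ale\theta^2\int v^{p-2}|\nabla v|^2\ale\theta^2\int v^{p-2}h^2 .
\end{equation}
Together these bound both $\int v^{p+2}$ and the Hessian (Theorem
\ref{th:eps}), which is all that the limit $K\to\infty$ requires. Beyond this we
use only Rellich's theorem and elementary measure theory.

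Although the main theorem no longer needs the pointwise bound, the same lemmas
also recover it in about a page (Theorem \ref{th:sup}). This gives the
$\eps$-regularity theorem of \cite{HM}, with constants independent of $\delta$
and $K$, and the full strength of the convergence proved there off the
concentration set.

\medskip

The outer frame of the proof (monotonicity, a concentration set, and its removal
by a cutoff) is that of \cite{CS,HM}. Describing the set by a limit measure is
standard, see \cite{LW}. Testing a $p$-Laplace system with $\Delta u$ is
classical. Absorbing a critical term by interpolation goes back, for the flow
from surfaces, to Struwe \cite{Str85}. The closest precedents for our use of it
are the work of Rivi\`ere and Strzelecki \cite{RS} on $p$-Laplace systems, its
parabolic version \cite{KLMS}, which assumes that the solution is small in BMO,
and R.~Moser's treatment of the heat flow through maps with tension field in a
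Lebesgue space \cite{RM}. Inequality \eqref{eq:intro2} is a local variant of
Ledoux's improved Sobolev inequality \cite{Led}, and we prove it by truncation,
as he does. Our contribution is to see that these ideas apply to \eqref{eq:GL}
uniformly in $K$, and that they make the pointwise theory unnecessary. We do not
address the solvability of \eqref{eq:GL}, which is also left open in
\cite[Rmk.~2.9]{HM}.

\subsection{Outline}

Section \ref{sec:GL} derives the energy and monotonicity inequalities. Section
\ref{sec:eps} proves \eqref{eq:intro1} and \eqref{eq:intro2}, and Section
\ref{sec:limit} completes the proof of the main theorem. Section \ref{sec:sup},
on which nothing earlier depends, treats pointwise bounds. No result of
\cite{HM} is assumed.

\subsection{Notations and conventions}

\begin{notation}\leavevmode
\begin{itemize}
\item Points are $z=(t,x)\in\R\times\R^n$, the operator $\nabla$ acts in $x$,
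and $u_t=u(t,\cdot)$. We put $\Omega=(0,\infty)\times\R^n$ and
$\rho_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$. An integral without a domain is taken
over a time slice.
\item $Q_r(z)$ and $Q_r(L)$ are the open $r$-neighborhoods of a point and of a
set in the metric $d_P((t,x),(t',x'))=\max(|t-t'|^{1/2},|x-x'|)$. Further,
$P_r(z)=(t-r^2,t)\times B_r(x)$ and $P_r=P_r(0)$. Solutions in $P_r$ are smooth
up to the boundary.
\item A \emph{cutoff between $P_r$ and $P_R$} is a smooth function
$0\le\eta\le1$ that equals $1$ on $P_r$, vanishes near the bottom and the side
of $P_R$, and satisfies $|\nabla\eta|^2+|\pl_t\eta|\ale(R-r)^{-2}$.
\item We write $\nabla u:\nabla Z=\sum_\alpha\pl_\alpha u\cdot\pl_\alpha Z$ and,
for scalar $\phi$, $\nabla\phi\cdot\nabla u=\sum_\alpha\pl_\alpha\phi\,\pl_\alpha u$.
As the sign in \eqref{eq:delta} requires, $A_\gamma(\dot\gamma,\dot\gamma)$ is
minus the normal part of $\ddot\gamma$ for curves $\gamma$ in $\cN$.
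\item Unless stated otherwise, $C$ and the constants in $\ale$ depend only on
$n$, $p$, $\cN$ and $F$.
\end{itemize}
\end{notation}

\section{The Ginzburg-Landau approximation}\label{sec:GL}

\subsection{Definitions and notation}

The function $F\colon\R^d\to[0,\infty)$ is smooth. It equals
$\dist^2(\cdot,\cN)$ on a bounded tubular neighborhood $\cU$ of $\cN$, has a
positive lower bound off $\cU$, and is constant outside a compact set. Hence
\[
-\nabla^2F\ale(|\nabla F|+F)\,I,\qquad F\ale|\nabla F|^2+F^2 .
\]
Off $\cU$ both inequalities are clear. In $\cU$ we have
$|\nabla F|=2\dist(\cdot,\cN)$, while $\nabla^2F$ is Lipschitz and is
nonnegative on $\cN$.

\begin{notation}
For a smooth solution $u$ of \eqref{eq:GL} and a smooth $\R^d$-valued $Z$, let
\[
w=v^{p-2},\qquad G=\tfrac12(\nabla F_K)(u),\qquad h^2=|\nabla^2u|^2+|G|^2,
\qquad \ell(Z)=\nabla u:\nabla Z+G\cdot Z .
\]
\end{notation}

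Since $|\nabla u|^2+F_K(u)\le v^2$, the two bounds on $F$ give
\begin{equation}\label{eq:F}
-2\,\nabla G:\nabla u\le C(|G|+v^2)v^2\le\tfrac12h^2+Cv^4,
\qquad K^2F_K(u)\ale h^2+v^4 .
\end{equation}
By the chain rule,
\begin{equation}\label{eq:chain}
v\,\pl v=\ell(\pl u)\qquad\text{for }\pl\in\{\pl_t,\pl_1,\dots,\pl_n\}.
\end{equation}
The equation reads $w\,\pl_tu=\dv(w\nabla u)-wG$. Testing it with $\phi Z$,
where $\phi$ is scalar and compactly supported in space, we get
\begin{equation}\label{eq:test}
\int w\phi\,\ell(Z)=-\int wZ\cdot(\phi\,\pl_tu+\nabla\phi\cdot\nabla u).
\end{equation}
The estimates below come from different choices of $Z$. Finally,
$u(\lambda^2t,\lambda x)$ solves the $(\lambda\delta,\lambda K)$-flow, with $v$
multiplied by $\lambda$. Estimates independent of $\delta$ and $K$ can therefore
be rescaled.

\subsection{The energy and monotonicity inequalities}

The next lemma is a local form of \cite[Lem.~2.8, Th.~2.13]{HM}.

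\begin{lemma}\label{lem:mono}
Let $u$ solve \eqref{eq:GL}, and let $\eta$ be smooth and compactly supported in
space. Then
\begin{equation}\label{eq:energy}
\frac{d}{dt}\int v^p\eta^2+\int w|\pl_tu|^2\eta^2
\le\int v^p\big(2p|\nabla\eta|^2+\pl_t\eta^2\big).
\end{equation}
Given a pole $(t_0,x_0)$, put $s=t_0-t>0$, $\rho=\rho_s(x-x_0)$,
$X=\nabla\log\rho=-\frac{x-x_0}{2s}$ and $D=\pl_t+X\cdot\nabla$. Then
\begin{equation}\label{eq:mono}
\frac{d}{dt}\Big(s^{p/2}\int v^p\rho\,\eta^2\Big)
\le s^{p/2}\int v^p\rho\,\big(p|\nabla\eta|^2+D\eta^2\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, $\pl_tv^p=pw\,\ell(\pl_tu)$. Thus \eqref{eq:energy} follows
from \eqref{eq:test} with $Z=\pl_tu$, $\phi=\eta^2$, and Young's inequality.

Next take $Z=Du$. Since $\nabla Z=D\nabla u-\frac1{2s}\nabla u$, we have
\[
Dv^p=pw\,\ell(Z)+\tfrac p{2s}w|\nabla u|^2\le pw\,\ell(Z)+\tfrac p{2s}v^p ,
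\]
and \eqref{eq:test} with $\phi=\rho\eta^2$ gives
\[
\int w\rho\eta^2\ell(Z)
=-\int w\rho\,\big(\eta^2|Z|^2+2\eta Z\cdot(\nabla\eta\cdot\nabla u)\big)
\le\int v^p\rho\,|\nabla\eta|^2 .
\]
As $\pl_t\rho=-\dv(\rho X)$, we have
$\frac d{dt}\int v^p\eta^2\rho=\int\rho\,D(v^p\eta^2)$. Inserting the last two
displays proves \eqref{eq:mono}, the term with $\frac p{2s}$ being cancelled by
the derivative of $s^{p/2}$.
\end{proof}

\begin{corollary}\label{cor:morrey}
Let $u$ solve \eqref{eq:GL} in $P_4$, and let $E=\int_{P_4}v^p$. Then
\[
\int_{P_2}w|\pl_tu|^2\ale E,\qquad
\int_{B_r(x)}v_t^p\ale E\,r^{n-p}\quad\text{for }(t,x)\in P_2,\ 0<r\le1 .
\]
\end{corollary}

\begin{proof}
Let $\eta$ be a cutoff between $P_3$ and $P_4$. Integrating \eqref{eq:energy}
gives the first bound. For the second, integrate \eqref{eq:mono} up to time $t$,
with the pole at $(t+r^2,x)$. Here $s\le17$. At a point $(t',y)$ where a
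derivative of $\eta$ is nonzero, either $|y-x|\ge1$ or $s\ge5$, so
$s^{p/2}\rho\,(1+|X|)\ale1$. The right-hand side is therefore $\ale E$. At time
$t$ we have $s^{p/2}\rho\,\eta^2\gtrsim r^{p-n}$ on $B_r(x)$.
\end{proof}

\section{Integral $\eps$-regularity}\label{sec:eps}

The following estimate will be our only source of strong compactness.

\begin{theorem}\label{th:eps}
There is $\eps_0>0$, independent of $\delta$ and $K$, such that every solution
of \eqref{eq:GL} in $P_4$ with $E:=\int_{P_4}v^p\le\eps_0$ satisfies
\[
\int_{P_1}\big(v^{p+2}+wh^2\big)\ale E .
\]
\end{theorem}

It follows from two lemmas, each concerning a fixed time.

\subsection{The Hessian bound on a time slice}

\begin{lemma}\label{lem:hess}
If $u$ solves \eqref{eq:GL} and $\eta\ge0$ is smooth with compact support, then
\[
\int wh^2\eta^2\ale\int\big(v^{p+2}\eta^2+w|\pl_tu|^2\eta^2+v^p|\nabla\eta|^2\big).
\]
\end{lemma}

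\begin{proof}
Let $\tau=\Delta u-G$. By \eqref{eq:chain},
\begin{equation}\label{eq:kato}
|\nabla v|+|\tau|\ale h .
\end{equation}
Taking the divergence in \eqref{eq:chain} gives the classical Bochner identity,
valid for any smooth map:
\[
\dv(v\nabla v)=|\nabla^2u|^2+\nabla G:\nabla u+\ell(\Delta u)
=h^2+2\,\nabla G:\nabla u+\ell(\tau).
\]
So, by \eqref{eq:F},
\begin{equation}\label{eq:bochner}
\tfrac12h^2\le\dv(v\nabla v)-\ell(\tau)+Cv^4 .
\end{equation}
Multiply by $w\eta^2$ and integrate. As $p\ge2$, the first term on the right
contributes
\[
-(p-2)\int w|\nabla v|^2\eta^2-2\int wv\eta\,\nabla\eta\cdot\nabla v
\le C\int wh\eta\;v|\nabla\eta| .
\]
By \eqref{eq:test} with $Z=\tau$ and $\phi=\eta^2$, the second contributes
\[
\int w\tau\cdot\big(\eta^2\pl_tu+2\eta\nabla\eta\cdot\nabla u\big)
\le C\int wh\eta\,\big(|\pl_tu|\eta+v|\nabla\eta|\big).
\]
Young's inequality finishes the proof.
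\end{proof}

\begin{remark}
Integrated in time and combined with \eqref{eq:energy}, the lemma already gives
the weighted Hessian estimate of \cite[Th.~3.13]{HM}.
\end{remark}

\subsection{An interpolation inequality}

Here $v$ is an arbitrary function. Only the case $q=p$ is needed before Section
\ref{sec:sup}.

\begin{lemma}\label{lem:interp}
Let $\theta>0$, and let $v>0$ be smooth in $B_3$, with
$\int_{B_r(x)}v^p\le\theta^pr^{n-p}$ for all $x\in B_2$ and $0<r\le1$. Then for
$q\ge2$ and $\eta\in C_c^\infty(B_2)$,
\[
\int v^{q+2}\eta^2\le C(n,q)\,\theta^2
\int\Big(v^{q-2}|\nabla v|^2\eta^2+v^q\big(\eta^2+|\nabla\eta|^2\big)\Big).
\]
\end{lemma}

\begin{proof}
Put $\lambda_0=2n^{n/2}\theta$. Fix a level $\lambda=2^j\lambda_0$, $j\ge0$, and
tile $\R^n$ by cubes of diameter $r=\lambda_0/\lambda\le1$. If a cube $Y$ meets
$\supp\eta$, Chebyshev's inequality gives
\[
|Y\cap\{v>\lambda\}|\le\lambda^{-p}\theta^pr^{n-p}
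=(\theta/\lambda_0)^pr^n\le\tfrac12|Y| .
\]
Hence $f=\eta\min\big((v-\lambda)_+,\lambda\big)$ vanishes on at least half of
every cube. The Poincar\'e inequality, applied on each cube, gives
$\int f^2\ale r^2\int|\nabla f|^2$. Multiplying by $\lambda^q$, we obtain
\[
\lambda^{q+2}\int_{\{v\ge2\lambda\}}\eta^2\ale\theta^2\Big(
\lambda^{q-2}\int_{\{\lambda<v<2\lambda\}}|\nabla v|^2\eta^2
+\lambda^q\int_{\{v>\lambda\}}|\nabla\eta|^2\Big).
\]
Summation over $j$ bounds the integral of $v^{q+2}\eta^2$ over
$\{v\ge2\lambda_0\}$ as required. On the remaining set,
$v^{q+2}\ale\theta^2v^q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:eps}]
Take $\eta\in C_c^\infty(B_2)$ with $\eta\ge0$ and $\eta=1$ on $B_1$. By
Corollary \ref{cor:morrey}, Lemma \ref{lem:interp} applies at each time
$t\in(-4,0)$ with $\theta^p=C\eps_0$. Lemma \ref{lem:hess}, Lemma
\ref{lem:interp} with $q=p$, and \eqref{eq:kato} give
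\[
\int\big(v^{p+2}+wh^2\big)\eta^2
\ale\theta^2\int wh^2\eta^2+(1+\theta^2)\int_{B_2}\big(w|\pl_tu|^2+v^p\big).
\]
For small $\eps_0$ the first term on the right is absorbed. Now integrate over
$t\in(-1,0)$ and use the first bound in Corollary \ref{cor:morrey}.
\end{proof}

\section{Weak solutions of the $\delta$-flow}\label{sec:limit}

We can now prove the main theorem, which is \cite[Th.~4.7]{HM} together with the
accompanying statements on initial data and concentration.

\begin{theorem}\label{th:main}
Fix $p\ge2$ and $\delta>0$. For a sequence $K\to\infty$, let $u_K$ be smooth
solutions of \eqref{eq:GL} on $[0,\infty)\times\R^n$ with
\begin{equation}\label{eq:growth}
\int_0^T\!\!\int e^{-|x|}|\nabla u_K|^p<\infty\qquad\text{for each $K$ and $T$,}
\end{equation}
and assume that
$\int\big(|\nabla u_{K,0}|^2+F_K(u_{K,0})\big)^{p/2}\le V$ for all $K$. Then the
following holds along a subsequence.
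\begin{enumerate}
\item[(a)] $u_K\to u$ weakly in $W^{1,2}_\loc$ and strongly in $L^2_\loc$, and
$\nabla u_K\wto\nabla u$ in $L^p_\loc$. The map $u$ takes values in $\cN$. The
initial maps $u_{K,0}$ converge in $L^2_\loc$ to a map $u_0$, and $u_t\to u_0$
in $L^2_\loc$ as $t\to0$.
\item[(b)] There is a relatively closed set $\cS\subset\Omega$ of locally finite
$(n+2-p)$-dimensional Minkowski content, that is,
\begin{equation}\label{eq:mink}
|Q_r(\cS\cap L)|\le C_L\,r^p\qquad\text{for compact $L\subset\Omega$ and small $r$,}
\end{equation}
such that $\nabla u_K\to\nabla u$ in $L^q_\loc(\Omega\setminus\cS)$ for all
$q<p+2$.
\item[(c)] $u$ solves \eqref{eq:delta} weakly in all of $\Omega$: the function
$|\nabla u|_\delta^{p-2}|\pl_tu|^2$ is locally integrable, and for all
$\psi\in C_c^\infty(\Omega,\R^d)$,
\begin{equation}\label{eq:weak}
\int_\Omega|\nabla u|_\delta^{p-2}
\big(\pl_tu\cdot\psi+\nabla u:\nabla\psi-A_u(\nabla u,\nabla u)\cdot\psi\big)=0 .
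\end{equation}
\end{enumerate}
\end{theorem}

In Corollary \ref{cor:upgrade} we improve (b) to all $q<\infty$ and to locally
uniform convergence of $u_K$.

\begin{remark}
Condition \eqref{eq:growth} asks for no uniformity in $K$, and it serves only to
justify the energy inequality on $\R^n$. It is weaker than the condition
$u_K\in L^\infty([0,T);W^{1,p})$ of the monotonicity formula
\cite[Th.~2.13]{HM}, on which the original proof relies.
\end{remark}

We write $v_K,w_K,h_K$ for the quantities attached to $u_K$. For the limit map
we write $v=|\nabla u|_\delta$ and $w=v^{p-2}$. Subsequences are not relabeled,
and in this section constants may depend on anything except $K$ and the radii
denoted $r$ and $R$.

\subsection{Weak convergence}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
Let $\omega=e^{-\sqrt{1+|x|^2}}$ and $\eta=\sqrt\omega\,\zeta(x/R)$, where
$\zeta\in C_c^\infty(\R^n,[0,1])$ equals $1$ near the origin. Then
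$|\nabla\eta|^2\le\eta^2+CR^{-2}\omega$. Apply Gronwall's lemma to
\eqref{eq:energy} and let $R\to\infty$. The error term disappears by
\eqref{eq:growth}, since $F_K$ is bounded. We obtain
\begin{equation}\label{eq:global}
\sup_{0\le t\le T}\int v_K^p\,\omega+\int_0^T\!\!\int w_K|\pl_tu_K|^2\omega
\le C(n,p,T)\,(V+\delta^p).
\end{equation}
Fix a cylinder $O=(0,T)\times B$ over a ball $B$. As $w_K\ge\delta^{p-2}$, the
maps $\pl_tu_K$ are bounded in $L^2(O)$, and the $\nabla u_K$ are bounded in
$L^p(O)$. Moreover $\int_OF(u_K)\le CK^{-2}$. So for large $K$ the map $u_K$
takes values in the bounded set $\cU$ on at least half of $O$, and by the
Poincar\'e inequality it is bounded in $W^{1,2}(O)$. Rellich's theorem and a
diagonal argument give the limit $u$, and $F(u)=0$ by Fatou's lemma. The trace
map $W^{1,2}(O)\to L^2(B)$ at $t=0$ is compact, so $u_{K,0}$ converges to the
trace $u_0$ of $u$. Finally,
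$\|u_t-u_0\|_{L^2(B)}\le t^{1/2}\|\pl_tu\|_{L^2(O)}$ for $t<T$.
\end{proof}

\subsection{The concentration set}

By \eqref{eq:global} we may assume that $v_K^p\,dz\wto\mu$ as Radon measures on
$\Omega$.

\begin{definition}
The \emph{concentration set} is
\[
\cS=\big\{z=(t,x)\in\Omega:\ \mu\big(\overline{Q_{4r}(z)}\big)\ge\eps_0r^{n+2-p}
\text{ for all }0<r<\sqrt t/4\big\}.
\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
The set $\cS$ is closed because $z\mapsto\mu(\overline{Q_{4r}(z)})$ is upper
semicontinuous. Take a maximal family $z_1,\dots,z_N\in\cS\cap L$ with mutual
distances greater than $8r$. The sets $\overline{Q_{4r}(z_i)}$ are disjoint and,
for small $r$, lie in a fixed compact subset of $\Omega$. Hence
$Nr^{n+2-p}\le C_L$. The balls $Q_{9r}(z_i)$ cover $Q_r(\cS\cap L)$, which
proves \eqref{eq:mink}.

Let $z=(t,x)\notin\cS$, choose $r$ violating the inequality in the definition,
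and put $z'=(t+r^2/8,x)$. Then $P_{4r}(z')\subset Q_{4r}(z)$, so
\begin{equation}\label{eq:small}
r^{p-n-2}\int_{P_{4r}(z')}v_K^p\le\eps_0\qquad\text{for all large }K .
\end{equation}
We now keep this $r$ fixed. By Theorem \ref{th:eps}, rescaled, the integrals of
$v_K^{p+2}+w_Kh_K^2$ over the neighborhood $O=P_r(z')$ of $z$ are bounded. Since
$w_K\ge\delta^{p-2}$, so are the integrals of $v_K^4+h_K^2$. In particular
$f_K=u_K-u$ has $\nabla f_K$ and $\nabla^2f_K$ bounded in $L^2(O)$, while
$f_K\to0$ in $L^2(O)$. For $\eta\in C_c^\infty(O)$ this gives
\[
\int_O|\nabla f_K|^2\eta
=-\int_Of_K\cdot\big(\eta\,\Delta f_K+\nabla\eta\cdot\nabla f_K\big)\longrightarrow0 .
\]
Also $\int_OF_K(u_K)\to0$ by \eqref{eq:F}, and
$|v_K-v|\le|\nabla f_K|+F_K(u_K)^{1/2}$. Interpolating with the $L^{p+2}$ bound,
we conclude that
\begin{equation}\label{eq:strong}
\nabla u_K\to\nabla u,\quad v_K\to v
\qquad\text{in }L^q_\loc(\Omega\setminus\cS),\ q<p+2 .
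\end{equation}
\end{proof}

\subsection{The equation on the whole domain}

\begin{proof}[Proof of Theorem \ref{th:main}(c)]
By \eqref{eq:mink}, $\cS$ is a null set. We may thus assume that $u_K$,
$\nabla u_K$ and $v_K$ converge almost everywhere in $\Omega$. For $p>2$ the
weights $w_K$ are locally bounded in $L^{p/(p-2)}$, and for $p=2$ they equal
$1$. In both cases $\sqrt{w_K}\to\sqrt w$ in $L^2_\loc(\Omega)$. Together with
$\pl_tu_K\wto\pl_tu$ and \eqref{eq:global}, this gives
\begin{equation}\label{eq:time}
\sqrt{w_K}\,\pl_tu_K\wto\sqrt w\,\pl_tu\qquad\text{in }L^2_\loc(\Omega).
\end{equation}
In particular $w|\pl_tu|^2$ is locally integrable, and so is each term in
\eqref{eq:weak}.

\smallskip
\textsc{Step 1: away from $\cS$.}
Let $\pi\colon\cU\to\cN$ be the nearest-point projection. Let $\Pi(y)$ be the
orthogonal projection onto $T_{\pi(y)}\cN$, multiplied by a function in
$C_c^\infty(\cU)$ that equals $1$ near $\cN$. Then $\Pi$ is a smooth field of
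symmetric matrices on $\R^d$. Since $\nabla F(y)=2(y-\pi(y))$ in $\cU$, we have
$\Pi\nabla F\equiv0$.

Let $\psi$ be continuous and compactly supported in $\Omega\setminus\cS$, with
$\nabla\psi\in L^\infty$. When the equation for $u_K$ is tested with
$\Pi(u_K)\psi$, the penalty term drops out:
\[
\int_\Omega w_K\Big(\pl_tu_K\cdot\Pi(u_K)\psi
+\nabla u_K:\nabla\big(\Pi(u_K)\psi\big)\Big)=0 .
\]
The first term passes to the limit by \eqref{eq:time}, because
$\sqrt{w_K}\,\Pi(u_K)\psi$ converges strongly in $L^2$. The second converges
almost everywhere and is bounded by $C(v_K^p+v_K^{p-1})$, so it passes to the
limit by \eqref{eq:strong}. Hence the same identity holds for $u$.

For curves $\gamma$ in $\cN$, differentiating $\Pi(\gamma)\dot\gamma=\dot\gamma$
gives $d\Pi_\gamma[\dot\gamma]\dot\gamma=-A_\gamma(\dot\gamma,\dot\gamma)$. As
the first derivatives of $u$ are tangent to $\cN$, it follows that
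\[
\pl_tu\cdot\Pi(u)\psi=\pl_tu\cdot\psi,\qquad
\nabla u:\nabla(\Pi(u)\psi)=\nabla u:\nabla\psi-A_u(\nabla u,\nabla u)\cdot\psi .
\]
This proves \eqref{eq:weak} for such $\psi$.

\smallskip
\textsc{Step 2: across $\cS$.}
Let $\psi\in C_c^\infty(\Omega,\R^d)$ and suppose that $\cS'=\cS\cap\supp\psi$
is nonempty. Put
\[
\zeta_r=\min\big(1,(r^{-1}d_P(\cdot,\cS')-1)_+\big),\qquad O_r=Q_{2r}(\cS').
\]
Step 1 applies to $\zeta_r\psi$. Moreover $\zeta_r=1$ off $O_r$ and
$|\nabla\zeta_r|\le1/r$. By H\"older's inequality, the left-hand side of
\eqref{eq:weak} is therefore bounded in absolute value by
\[
C\int_{O_r}\big(w|\pl_tu|+v^{p-1}+v^p\big)
+\frac Cr\,|O_r|^{1/p}\Big(\int_{O_r}v^p\Big)^{1-1/p}.
\]
Since $|O_r|\le Cr^p$ by \eqref{eq:mink}, this tends to zero as $r\to0$.
\end{proof}

\section{Improvements: pointwise bounds}\label{sec:sup}

\subsection{The gradient bound}

The flow \eqref{eq:GL} differs from the classical one, $\pl_tu=\Delta u-G$, by a
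term of size $|\nabla v|$. A high power of $v$ in the test function absorbs this
term, and J.~Moser's iteration \cite{JM} then applies.

\begin{theorem}\label{th:sup}
If $\eps_0$ is chosen small enough, independently of $\delta$ and $K$, then in
Theorem \ref{th:eps} we also have $v\le C$ in $P_{1/2}$.
\end{theorem}

\begin{proof}
\textsc{Step 1: higher powers.}
By \eqref{eq:GL}, $\pl_tu=\tau+g$ with $g=(p-2)v^{-1}\nabla v\cdot\nabla u$.
Thus $|g|\ale|\nabla v|$, $|\pl_tu|\ale h$, and
$\ell(\tau)=v\,\pl_tv-\ell(g)$. Let $q\ge p$, and let $\eta\ge0$ be smooth and
compactly supported in space. Apply \eqref{eq:test} with $Z=g$ and
$\phi=v^{q-p}\eta^2$. The term in which $v^{q-p}$ is differentiated is
nonpositive, since $g\cdot(\nabla v\cdot\nabla u)\ge0$. Hence
\[
\int v^{q-2}\eta^2\ell(g)\le C\int v^{q-2}|\nabla v|\,\eta\,\big(h\eta+v|\nabla\eta|\big).
\]
Now multiply \eqref{eq:bochner} by $v^{q-2}\eta^2$, integrate by parts, and use
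Young's inequality to absorb $h$:
\[
\frac1q\int\eta^2\pl_tv^q+(q-2-C_0)\int v^{q-2}|\nabla v|^2\eta^2
\le C\int v^q\big(v^2\eta^2+|\nabla\eta|^2\big).
\]
Here $C_0$ and $C$ do not depend on $q$. Fix an even integer
$q_0>\max(n,p,2C_0+4)$. For all $q\ge q_0$,
\begin{equation}\label{eq:cacc}
\frac d{dt}\int v^q\eta^2+\frac{q^2}2\int v^{q-2}|\nabla v|^2\eta^2
\le Cq\int v^q\big(v^2\eta^2+|\nabla\eta|^2+|\pl_t\eta^2|\big).
\end{equation}

\smallskip
\textsc{Step 2: the first exponent.}
Take $q=q_0$ and $\eta=\zeta^{1+q/2}$, with $\zeta$ a cutoff between $P_1$ and
$P_2$. Put $I=\int_{P_2}(v\zeta)^{q+2}$. Lemma \ref{lem:interp}, again with
$\theta^p=C\eps_0$, and \eqref{eq:cacc} give
\[
I\ale\theta^2\int_{P_2}\big(v^{q-2}|\nabla v|^2\eta^2+(v\zeta)^q\big)
\ale\theta^2\big(I+I^{q/(q+2)}\big).
\]
For small $\eps_0$ we conclude that $\int_{P_1}v^{q_0+2}\le I\ale1$.

\smallskip
\textsc{Step 3: iteration.}
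Let $\kappa=1+2/n$ and $q_j=n+\kappa^j(q_0-n)$, so that $\kappa q_j=q_{j+1}+2$.
Let $r_j=\frac12+2^{-j-1}$ and $I_j=1+\int_{P_{r_j}}v^{q_j+2}$. Put
$f=\eta v^{q_j/2}$, with $\eta$ a cutoff between $P_{r_{j+1}}$ and $P_{r_j}$. By
\eqref{eq:cacc},
\[
\sup_t\int f^2+\int_{P_{r_j}}|\nabla f|^2\le C^{j+1}I_j .
\]
The Gagliardo-Nirenberg inequality
$\int f^{2\kappa}\ale(\int f^2)^{2/n}\int|\nabla f|^2$, integrated in time, now
gives $I_{j+1}\le(C^{j+1}I_j)^\kappa$. Hence $I_j^{\kappa^{-j}}\ale I_0\ale1$.
Letting $j\to\infty$ yields $\sup_{P_{1/2}}v^{q_0-n}\ale1$.
\end{proof}

\subsection{Consequences}

From now on $\eps_0$, including the one that defines $\cS$, is as in Theorem
\ref{th:sup}.

\begin{corollary}\label{cor:upgrade}
In Theorem \ref{th:main}, the functions $v_K$ are locally uniformly bounded in
$\Omega\setminus\cS$. In this set $u_K\to u$ locally uniformly, and
$\nabla u_K\to\nabla u$ in $L^q_\loc$ for every $q<\infty$.
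\end{corollary}

\begin{proof}
By \eqref{eq:small} and Theorem \ref{th:sup}, $v_K\le M$ on the neighborhood
$P_{r/2}(z')$ of $z$, with $M$ independent of $K$. The $L^q$ convergence then
follows from \eqref{eq:strong}. Comparing $u_K$ with its averages over balls of
small radius $\sigma$, we find near $z$ that
\[
|u_K(t,y)-u_K(t',y)|\le2M\sigma
+C\sigma^{-n/2}|t-t'|^{1/2}\|\pl_tu_K\|_{L^2(P_r(z'))} .
\]
So the maps $u_K$ are equicontinuous near $z$, and they converge uniformly
there.
\end{proof}

\begin{remark}
The concentration set of \cite[Def.~4.2]{HM} consists of the points $(t,x)$ at
which the lower limit in $K$ of
$s^{p/2}\int v_K^p(t-s,y)\rho_s(y-x)\,dy$ is at least a fixed positive constant
for every $s$. At a point outside $\cS$, Corollary \ref{cor:upgrade} and
\eqref{eq:global} show that this quantity is $O(s^{p/2})$ along our subsequence.
That set is therefore contained in $\cS$, and \eqref{eq:mink} recovers the
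content estimate \cite[Lem.~4.5]{HM}.
\end{remark}

Finally, we deduce $\eps$-regularity in the Gaussian form of
\cite[Th.~3.7]{HM}.

\begin{corollary}
There is $\eps_1>0$, independent of $\delta$ and $K$, with the following
property. Let $u$ be a smooth solution of \eqref{eq:GL} on $[-1,0]\times\R^n$
with $e^{-|x|}|\nabla u|^p$ integrable, and assume that
$\int v_{-1}^p\rho_1\le\eps_1$. Then $v\le C/r$ in $P_{r/2}$, where $r>0$
depends only on $n$, $p$, $\cN$, $F$ and $E_0=\int v_{-1}^p\rho_2$.
\end{corollary}

\begin{proof}
Let $r\le\frac14$. Use \eqref{eq:mono} with the pole at $(r^2,0)$ and with
$\eta=\zeta(x/R)$, where $\zeta$ is as in the proof of Theorem
\ref{th:main}(a). Letting $R\to\infty$ shows that $s^{p/2}\int v^p\rho$ is
nonincreasing in time. We have $s^{p/2}\rho\gtrsim r^{p-n}$ on $P_{4r}$, and
$|\pl_s\rho_s|\ale\rho_2$ for $1\le s\le\frac{17}{16}$. Therefore
\[
r^{p-n-2}\int_{P_{4r}}v^p\ale\int v_{-1}^p\,\rho_{1+r^2}\ale\eps_1+r^2E_0 .
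\]
Choose $\eps_1$ and $r$ so that the left-hand side is at most $\eps_0$, and
apply Theorem \ref{th:sup} at scale $r$.
\end{proof}

\end{document}
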